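\documentclass[12pt]{amsart}

\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ao}{A^{\circ}}

\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\indw}{Ind_w}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Improved Index Estimates for Free Boundary CMC Surfaces]
{Improved Index Estimates for Free Boundary Constant Mean Curvature Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a compact free boundary surface of constant mean curvature $H$, with genus $g$ and $k$ boundary components, in a mean convex region of $\mathbb R^3$ or $\mathbb S^3$ has weak Morse index at least $(g+k-4)/3$. In $\mathbb R^3$ the weak index is at least $k-1$ if the principal curvatures of the boundary of the region exceed $2|H|$. As a consequence, free boundary minimal surfaces of index one in strictly convex regions are disks. We also prove a linear lower bound, with universal constants, in every three-manifold with nonnegative scalar curvature and mean convex boundary.
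\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a Riemannian three-manifold with boundary. A compact surface $M$ immersed in $W$ is a \emph{free boundary CMC surface} (FBCMC surface) if its mean curvature $H$ is constant and it meets the smooth part of $\partial W$ orthogonally along $\partial M$. Throughout, $M$ is connected, orientable and two-sided, with genus $g$ and $k\geq 1$ boundary components. The second variation of area has an index $\ind(M)$ on the space of all functions, and a \emph{weak index} $\indw(M)$ on the functions with zero mean, which generate the volume preserving variations. One calls $M$ \emph{stable} if $\indw(M)=0$.

Stability forces the topology to be simple. In a convex region of $\mathbb R^3$ it implies $g\leq 1$ and $k\leq 3$, by the work of Ros and Vergasta \cite{RV} and Nunes \cite{Nunes}. In a mean convex region it implies $2g+k\leq 4$, by a theorem of Ros \cite{R08}.

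For higher index, the main tool is the use of harmonic forms as test functions, as in Ros \cite{R06} and Savo \cite{Savo}. For free boundary minimal surfaces in $\mathbb R^3$ it gives
\begin{equation}\label{oldmin}
\ind(M)\geq \frac{2g+k-1}{3}.
\end{equation}
This is due to Sargent \cite{PS} for convex regions and to Ambrozio, Carlotto and Sharp \cite{ACS} for mean convex ones. For FBCMC surfaces in mean convex regions, Cavalcante and de Oliveira \cite{CO} compared the eigenvalues $\lambda^J_\alpha$ of the Jacobi operator with the eigenvalues $\lambda^\Delta_m$ of the Hodge Laplacian on $1$-forms, and obtained
\begin{equation}\label{old}
\indw(M)\geq\frac{2g+k-4}{6}\ \text{ in }\mathbb R^3,
\qquad
\indw(M)\geq\frac{2g+k-5}{8}\ \text{ in }\mathbb S^3.
\end{equation}
Aiex and Hong \cite{AH} treated other ambient manifolds, under a condition involving an isometric embedding in a Euclidean space. Hong and Saturnino \cite{HS} treated capillary surfaces, and Cavalcante, Mendes and dos Santos \cite{CMS} noncompact minimal ones. In these estimates $g$ and $k$ enter through the combination $2g+k$, which comes from the first Betti number.

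Our first result shows that a boundary component contributes as much as a handle. It uses vector fields whose normal component along $\partial M$ is \emph{locally constant}, and not necessarily zero. We denote by $\hat\lambda_m$ the min-max values of the Hodge energy on such fields (see Section \ref{preliminaries}). They satisfy $\hat\lambda_m\leq\lambda_m^\Delta$, and they vanish for $m\leq 2(g+k-1)$.

\begin{theorem}\label{main}
Let $W$ be a region of $\mathbb R^3$ $(c=0)$ or of the unit sphere $\mathbb S^3$ $(c=1)$, and let $M$ be an FBCMC surface in $W$. Assume that the mean curvature $H^{\partial W}$ of $\partial W$ is nonnegative along $\partial M$. Then
\[
\lambda_\alpha^J\leq -2(c+H^2)+\hat\lambda_{6\alpha-5}
\]
for every $\alpha\geq1$, and
\[
\ind(M)\geq\frac{g+k-1}{3},\qquad \indw(M)\geq\frac{g+k-4}{3}.
\]
In $\mathbb R^3$ the following also hold.
\begin{enumerate}
\item[(i)] $6\indw(M)\geq 2g+k-4+\max\{k-4,0\}$.
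\item[(ii)] If $H=0$, then $3\ind(M)\geq 2(g+k-2)$. If moreover $H^{\partial W}>0$ at some point of $\partial M$, then $3\ind(M)\geq 2(g+k-1)$.
\end{enumerate}
\end{theorem}

In $\mathbb R^3$ this doubles the coefficient of $k$ in \eqref{oldmin} and \eqref{old}. In $\mathbb S^3$ it raises the coefficients of $g$ and $k$ from $1/4$ and $1/8$ to $1/3$.

One would like each boundary component to contribute a whole unit to the index. With a different family of test functions, we prove this when $\partial W$ is sufficiently curved compared with $H$.

\begin{theorem}\label{convex}
Let $M$ be an FBCMC surface in a region $W$ of $\mathbb R^3$. Assume that both principal curvatures of $\partial W$ are greater than $2|H|$ along $\partial M$. Then
\[
\ind(M)\geq k,\qquad \indw(M)\geq k-1.
\]
\end{theorem}

The hypothesis holds for all free boundary minimal surfaces in a \emph{strictly convex} region, that is, one whose boundary has positive principal curvatures. Equality holds for the equatorial disk of a ball. The hypothesis cannot be dropped, since a short cylinder between two parallel planes has $k=2$ and $\ind(M)=1$.

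\begin{corollary}\label{disk}
Under the hypotheses of Theorem \ref{convex}, if $M$ is stable, then $k=1$ and $g\leq1$. If $H=0$ and $\ind(M)=1$, then $M$ is a topological disk.
\end{corollary}

Our last theorem allows an arbitrary ambient manifold, with a hypothesis only on its scalar curvature $R$. Let $\Ao$ be the traceless part of the shape operator of $M$, and set
\[
\Theta=\frac12\int_M\bigl(R+6H^2+|\Ao|^2\bigr)+2\int_{\partial M}H^{\partial W}.
\]

\begin{theorem}\label{general}
Let $M$ be an FBCMC surface in a Riemannian three-manifold $W$. Assume that $R+6H^2\geq0$ along $M$ and $H^{\partial W}\geq0$ along $\partial M$. Then
\[
\indw(M)\geq\frac{g-1}{69}+\frac{k}{18}+\frac{\Theta}{36\pi}-1.
\]
\end{theorem}

This covers, for instance, mean convex regions of hyperbolic space when $|H|\geq1$. The proof builds on recent work of Caniato \cite{Caniato} on closed minimal surfaces. He proved that $g\leq 8\ind(M)$ in positive Ricci curvature, and asked whether the constant $8$ can be lowered. In positive scalar curvature he obtained $g\leq C\ind(M)$, with $C$ depending on the ambient metric. Our argument applies to closed surfaces as well and improves both results.

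\begin{corollary}\label{closed}
Let $M$ be a closed, connected, orientable, two-sided minimal surface of genus $g$ immersed in a Riemannian three-manifold. If $R\geq0$, then $g\leq 69\ind(M)+1$. If $\Ric>0$, then $g\leq 5\ind(M)$.
\end{corollary}

The optimal coefficients in Theorems \ref{main} and \ref{general} remain unknown. In particular, in $\mathbb R^3$ we do not improve the coefficient of $g$ in \eqref{oldmin} or \eqref{old}.

Section \ref{preliminaries} fixes the notation and collects some standard facts. In Section \ref{test} we evaluate the second variation on two families of test functions built from harmonic vector fields. The three theorems are proved in Sections \ref{proofmain}, \ref{proofconvex} and \ref{proofgeneral}.

\section{Preliminaries}\label{preliminaries}

We write $D$ and $\nabla$ for the connections of $W$ and $M$, and $\diver X=\tr\nabla X$. Let $N$ be a unit normal of $M$ and let $K$ be its Gauss curvature. Set
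\[
AX=-D_XN,\qquad H=\tfrac12\tr A,\qquad \Ao=A-H\,\mathrm{Id}.
\]
Let $\eta$ be the outward unit normal of $\partial W$. Along $\partial M$ it is also the outward conormal of $M$. We put $SX=D_X\eta$ for $X$ tangent to $\partial W$, and
\[
\sigma=\tr S=2H^{\partial W}.
\]
Thus $S=\mathrm{Id}$ for the unit ball, which is opposite to the sign convention of \cite{CO}.

Let $\star$ be the rotation by $\pi/2$ in $TM$, and let $T=\star\eta$ along $\partial M$. A prime denotes the derivative in the direction of $T$. The geodesic curvature $\kappa$ of $\partial M$ is given by $\nabla_T\eta=\kappa T$. Since $ST=D_T\eta$, we have
\begin{equation}\label{frame}
\kappa=\la ST,T\ra,\quad \tau:=\la AT,\eta\ra=\la ST,N\ra,\quad \sigma=\kappa+\la SN,N\ra .
\end{equation}

The second variation of area is the quadratic form (see \cite{RV})
\[
Q(u)=\int_M\bigl(|\nabla u|^2-(|A|^2+\Ric(N,N))u^2\bigr)-\int_{\partial M}\la SN,N\ra u^2 .
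\]
We write $Q(\cdot,\cdot)$ for the associated bilinear form. Its eigenvalues $\lambda_1^J\leq\lambda_2^J\leq\cdots$ are those of the Jacobi operator $J$ with the boundary condition
\begin{equation}\label{robin}
\eta(u)=\la SN,N\ra u\quad\text{on }\partial M.
\end{equation}
The index $\ind(M)$ is the number of negative eigenvalues. The weak index $\indw(M)$ is the number of negative eigenvalues of the restriction of $Q$ to $\mathcal F=\{u:\int_Mu=0\}$. Hence
\begin{equation}\label{weak}
\ind(M)-1\leq\indw(M)\leq\ind(M).
\end{equation}
The Gauss equation reads $|A|^2+\Ric(N,N)=\frac12(R+6H^2+|\Ao|^2)-K$. Together with \eqref{frame} and the Gauss--Bonnet theorem, it gives
\begin{equation}\label{mass}
-Q(1)=4\pi(g-1)+2\pi k+\Theta .
\end{equation}

We use the usual dimension count in the following form.

\begin{lemma}\label{count}
Let $\mathcal X$ be a finite dimensional real vector space, and let $u_1,\dots,u_d:\mathcal X\to C^\infty(M)$ be linear maps with $\sum_iQ(u_i)\leq0$ on $\mathcal X$. Then there is a subspace $\mathcal X_0$ with
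\[
d\cdot\ind(M)\geq\dim\mathcal X-\dim\mathcal X_0
\]
on which $\sum_iQ(u_i)=0$ and every $u_i$ satisfies \eqref{robin}. If the $u_i$ take values in $\mathcal F$, the same holds with $\indw(M)$ in place of $\ind(M)$.
\end{lemma}

\begin{proof}
Let $\mathcal X_0$ be the subspace on which all the $u_i$ are orthogonal to the eigenfunctions with negative eigenvalue. On $\mathcal X_0$ each $Q(u_i)$ is nonnegative, hence zero. So $Q(u_i,\varphi)=0$ for all $\varphi$ (respectively, for all $\varphi\in\mathcal F$). Then $Ju_i$ is zero (respectively, constant) and \eqref{robin} holds.
\end{proof}

A vector field $\xi$ on $M$ is \emph{harmonic} if $\diver\xi=\diver\star\xi=0$. Such a field is dual to the real part of a holomorphic $1$-form, so it vanishes identically if it vanishes on an arc of $\partial M$. For any vector field $\xi$ we write
\[
\xi=aT+b\eta\quad\text{along }\partial M.
\]

\begin{lemma}\label{dim}
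A function $b\in C^\infty(\partial M)$ is the normal component of a harmonic field if and only if $\int_{\partial M}b=0$. In that case these fields form an affine space of dimension $2g+k-1$. In particular, the space
\[
\mathcal H=\{\xi\text{ harmonic}: b\text{ is locally constant on }\partial M\}
\]
has dimension $2(g+k-1)$.
\end{lemma}

\begin{proof}
The condition is necessary by the divergence theorem. If it holds, take the gradient of a harmonic function with Neumann data $b$. By Hodge theory, the harmonic fields with $b=0$ form a space of dimension $b_1(M)=2g+k-1$ (see \cite{ACS,PS}). Finally, the locally constant functions with zero integral form a space of dimension $k-1$.
\end{proof}

The $k-1$ additional fields in $\mathcal H$ play a role similar to that of the forms with poles at the ends used by Chodosh and M\'aximo \cite{CM} on complete minimal surfaces.

Finally, we define
\[
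\hat\lambda_m=\inf_{\mathcal L}\ \max_{0\neq\xi\in\mathcal L}\
\frac{\int_M\bigl((\diver\xi)^2+(\diver\star\xi)^2\bigr)}{\int_M|\xi|^2},
\]
where $\mathcal L$ runs over the $m$-dimensional spaces of smooth fields with $b$ locally constant. Requiring $b=0$ instead gives the eigenvalue $\lambda_m^\Delta$ of the Hodge Laplacian with absolute boundary conditions. So $\hat\lambda_m\leq\lambda_m^\Delta$, and Lemma \ref{dim} shows that $\hat\lambda_m=0$ for $m\leq2(g+k-1)$.

\section{Test functions and harmonic vector fields}\label{test}

We begin with the Bochner formula for a field that satisfies no boundary condition.

\begin{lemma}\label{bochner}
For every smooth vector field $\xi$ on $M$,
\[
\int_M|\nabla\xi|^2=\int_M\bigl((\diver\xi)^2+(\diver\star\xi)^2-K|\xi|^2\bigr)
+\int_{\partial M}\bigl(2ab'-\kappa|\xi|^2\bigr).
\]
\end{lemma}

\begin{proof}
We have $|\nabla\xi|^2=\tr((\nabla\xi)^2)+(\diver\star\xi)^2$ and
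\[
\diver\bigl(\nabla_\xi\xi-(\diver\xi)\xi\bigr)=\tr((\nabla\xi)^2)+K|\xi|^2-(\diver\xi)^2 .
\]
Along the boundary,
\begin{equation}\label{dT}
\nabla_T\xi=(a'+\kappa b)T+(b'-\kappa a)\eta .
\end{equation}
Therefore
\[
\la\nabla_\xi\xi-(\diver\xi)\xi,\eta\ra
=a\la\nabla_T\xi,\eta\ra-b\la\nabla_T\xi,T\ra=ab'-ba'-\kappa|\xi|^2 .
\]
Now apply the divergence theorem and integrate $ba'$ by parts.
\end{proof}

Suppose that $W$ lies in $\mathbb R^3$ or $\mathbb S^3$. Let $E_1,E_2,E_3$ be the canonical frame of $\mathbb R^3$, or a left-invariant orthonormal frame of $\mathbb S^3$. For a suitable orientation we have $D_XE_i=c\,X\times E_i$, and we orient $M$ so that $\star X=N\times X$. Following \cite{CO}, we use the coordinates of both $\xi$ and $\star\xi$:
\[
w_i=\la\xi,E_i\ra,\qquad \bar w_i=\la\star\xi,E_i\ra,\qquad 1\leq i\leq3 .
\]

\begin{lemma}\label{coord}
For every smooth vector field $\xi$ on $M$,
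\begin{align*}
\frac12\sum_i\bigl(Q(w_i)+Q(\bar w_i)\bigr)
={}&\int_M\bigl((\diver\xi)^2+(\diver\star\xi)^2-2(c+H^2)|\xi|^2\bigr)\\
&+\int_{\partial M}\bigl(2ab'-\sigma|\xi|^2\bigr).
\end{align*}
If $c=H=0$, the right-hand side also equals $\sum_iQ(w_i)$.
\end{lemma}

\begin{proof}
For $X$ tangent to $M$ we have $\xi\times X=\la\star\xi,X\ra N$, so
\[
X(w_i)=\la D_X\xi+c\,\xi\times X,E_i\ra
=\bigl\la\nabla_X\xi+\la A\xi+c\,{\star\xi},X\ra N,E_i\bigr\ra .
\]
Hence
\[
\sum_i|\nabla w_i|^2=|\nabla\xi|^2+|A\xi+c\,{\star\xi}|^2,\qquad
\sum_i|\nabla\bar w_i|^2=|\nabla\xi|^2+|A{\star\xi}-c\,\xi|^2 .
\]
As $A$ is symmetric, the average of these two expressions is
\[
|\nabla\xi|^2+\bigl(\tfrac12|A|^2+c\bigr)|\xi|^2 .
\]
If $c=H=0$, the two expressions are equal. Since $\Ric(N,N)=2c$, the left-hand side in the statement is
\[
\int_M\Bigl(|\nabla\xi|^2-\bigl(\tfrac12|A|^2+c\bigr)|\xi|^2\Bigr)-\int_{\partial M}\la SN,N\ra|\xi|^2 .
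\]
We conclude by Lemma \ref{bochner}, \eqref{frame} and $K=c+2H^2-\frac12|A|^2$.
\end{proof}

The second family has two test functions in place of six. Let $W\subset\mathbb R^3$, and consider the following linear system for two functions $u,v$ and a vector field $\xi$:
\begin{equation}\label{system}
\xi\text{ is harmonic},\qquad \nabla u+\star\nabla v=\Ao\xi .
\end{equation}
It is suggested by the holomorphic description of Jacobi fields on minimal surfaces due to Montiel and Ros \cite{MR} and Ejiri and Kotani \cite{EK}, although we use no result from those papers.

Along $\partial M$, the vectors $T,N$ form an orthonormal frame of $T\partial W$. Let $V\mapsto V^\perp$ be the rotation with $T^\perp=N$ and $N^\perp=-T$. For a field $V$ along $\partial M$ tangent to $\partial W$, define
\[
\mathcal DV=\nabla^{\partial W}_TV-HV^\perp .
\]
With $\omega=\la\Ao T,T\ra$ we have $\mathcal DT=\omega N$ and $\mathcal DN=-\omega T$. So $\mathcal D$ is a metric connection that commutes with $\perp$. For two such fields we set
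\[
\mathcal B(U,V)=2\la U,\mathcal DV\ra-\la SU,U\ra-\la SV,V\ra .
\]

\begin{lemma}\label{pair}
Let $(u,v,\xi)$ be a smooth solution of \eqref{system}. Put $P=u\Ao-v\,{\star\Ao}$ on $M$, and put $U=uN-aT$ and $V=vN-bT$ along $\partial M$. Then
\[
Q(u)+Q(v)=-\int_M\bigl(|\nabla\xi+P|^2+H^2|\xi|^2+2H^2(u^2+v^2)\bigr)+\int_{\partial M}\mathcal B(U,V).
\]
\end{lemma}

\begin{proof}
The tensors $\Ao$ and $\star\Ao$ are symmetric, mutually orthogonal and of the same norm. They are divergence free by the Codazzi equation, because $H$ is constant. Hence $|P|^2=|\Ao|^2(u^2+v^2)$ and
\[
\diver(P\xi)=\la\nabla u+\star\nabla v,\Ao\xi\ra+\la P,\nabla\xi\ra=|\Ao\xi|^2+\la P,\nabla\xi\ra .
\]
Moreover $-K|\xi|^2=|\Ao\xi|^2-H^2|\xi|^2$. Expanding the square and using Lemma \ref{bochner}, we find
\begin{align*}
\int_M|\nabla\xi+P|^2={}&\int_M\bigl(|\Ao|^2(u^2+v^2)-|\Ao\xi|^2-H^2|\xi|^2\bigr)\\
&+\int_{\partial M}\bigl(2ab'-\kappa|\xi|^2+2\la P\xi,\eta\ra\bigr).
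\end{align*}
Since $\int_M\la\nabla u,\star\nabla v\ra=-\int_{\partial M}uv'$, the system also gives
\[
\int_M\bigl(|\nabla u|^2+|\nabla v|^2\bigr)=\int_M|\Ao\xi|^2+\int_{\partial M}2uv' .
\]
Add these two identities and use $|A|^2=|\Ao|^2+2H^2$. This yields the stated formula, with boundary integrand
\begin{equation}\label{integrand}
2uv'+2ab'+2\la P\xi,\eta\ra-\kappa(a^2+b^2)-\la SN,N\ra(u^2+v^2).
\end{equation}
Finally, using \eqref{frame}, we compute
\begin{align*}
\la P\xi,\eta\ra&=u\la\Ao\xi,\eta\ra+v\la\Ao\xi,T\ra=\tau(ua+vb)+\omega(va-ub),\\
\la U,\mathcal DV\ra&=uv'+ab'+\omega(va-ub),\\
\la SU,U\ra+\la SV,V\ra&=\la SN,N\ra(u^2+v^2)-2\tau(ua+vb)+\kappa(a^2+b^2).
\end{align*}
So \eqref{integrand} equals $\mathcal B(U,V)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

If $b$ is locally constant, the term $2ab'$ in Lemma \ref{coord} vanishes, and the boundary integral is nonpositive.

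Let $\mathcal L$ be a space of dimension $6\alpha-5$ of fields with $b$ locally constant. It contains some $\xi\neq0$ for which the six functions $w_i,\bar w_i$ are orthogonal to the first $\alpha-1$ eigenfunctions of $Q$. By the min-max principle and Lemma \ref{coord},
\[
\lambda_\alpha^J\int_M|\xi|^2\leq\int_M\bigl((\diver\xi)^2+(\diver\star\xi)^2\bigr)-2(c+H^2)\int_M|\xi|^2 .
\]
Taking the infimum over $\mathcal L$ proves the eigenvalue inequality.

We turn to the index. For $\xi\in\mathcal H$, Lemma \ref{coord} gives
\begin{equation}\label{onH}
\frac12\sum_i\bigl(Q(w_i)+Q(\bar w_i)\bigr)=-2(c+H^2)\int_M|\xi|^2-\int_{\partial M}\sigma|\xi|^2 .
\end{equation}
When $c=0$, let $\mathcal H'\subset\mathcal H$ be the subspace on which all six functions have zero mean. If $x_i$ are the coordinates of the immersion, then
\[
\int_Mw_i=\int_M\la\nabla x_i,\xi\ra=\int_{\partial M}x_i\,b .
\]
Since $b$ varies in a space of dimension $k-1$, the equations $\int_Mw_i=0$ impose at most $\min\{3,k-1\}$ conditions. The equations $\int_M\bar w_i=0$ impose at most three more. Therefore
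\begin{equation}\label{dimH}
\dim\mathcal H'\geq 2g+k-4+\max\{k-4,0\}.
\end{equation}

\smallskip
\emph{Case 1: $c+H^2>0$, or $\sigma>0$ somewhere on $\partial M$.}
A nonzero harmonic field cannot vanish on a boundary arc, so \eqref{onH} is negative for $\xi\neq0$. Lemmas \ref{count} and \ref{dim} give $6\ind(M)\geq2(g+k-1)$. When $c=0$ they also give $6\indw(M)\geq\dim\mathcal H'$, which proves (i). When $c=H=0$ the three functions $w_i$ suffice, and we obtain $3\ind(M)\geq2(g+k-1)$, which proves (ii).

\smallskip
\emph{Case 2: $c=H=0$ and $\sigma\equiv0$ on $\partial M$.}
Now $\sum_iQ(w_i)=0$ on $\mathcal H$. Suppose that $\xi\in\mathcal H$ and that $w_1,w_2,w_3$ satisfy \eqref{robin}. Then $\nabla_\eta\xi=\la SN,N\ra\xi$. Using $\diver\xi=0$ and \eqref{dT}, we get
\[
\la SN,N\ra b=\la\nabla_\eta\xi,\eta\ra=-a'-\kappa b ,
\]
that is, $a'=-\sigma b=0$. Such a field is determined by the two constants $a,b$ on one boundary component. So $\dim\mathcal X_0\leq2$ when Lemma \ref{count} is applied to $w_1,w_2,w_3$ on $\mathcal H$ or on $\mathcal H'$. It follows that
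\[
3\ind(M)\geq2(g+k-2),\qquad 3\indw(M)\geq\dim\mathcal H'-2 .
\]
The first inequality is (ii). In the second one, the three conditions $\int_M\bar w_i=0$ are not needed. Omitting them, we see that $3\indw(M)$ exceeds the right-hand side of \eqref{dimH}, and (i) follows.

The bound $3\ind(M)\geq g+k-1$ follows from (ii) if $g+k\geq3$, and is trivial if $g+k=1$. If $g+k=2$, we must exclude $\ind(M)=0$. In that case $Q\geq0$, and \eqref{mass} forces $A\equiv0$ and $Q(1)=0$. Then the constant $1$ satisfies \eqref{robin}, so $\kappa=-\la SN,N\ra=0$. Each component of $\partial M$ would be a closed curve with zero curvature in $\mathbb R^3$, which is impossible.

\smallskip
In both cases $\indw(M)\geq(g+k-4)/3$ follows from \eqref{weak}. \qed

\section{Proof of Theorem \ref{convex}}\label{proofconvex}

We first choose boundary conditions for the system \eqref{system}.

\begin{lemma}\label{boundary}
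Let $\gamma$ be a component of $\partial M$ along which $S>2|H|\,\mathrm{Id}$. There is a two-dimensional space $\mathcal V_\gamma$ of smooth sections of $T\partial W|_\gamma$ such that
\[
\int_\gamma\mathcal B(U,V)<0
\]
for every smooth section $U$ and every $V\in\mathcal V_\gamma$, unless $U\equiv V\equiv0$.
\end{lemma}

\begin{proof}
Let $\ell=\int_\gamma\sigma$.

\smallskip
\emph{Case 1: $\ell\leq2\pi$.}
For $e\in\mathbb R^3$ put $\varphi=\la e,\eta\ra$ and $V=e-\varphi\eta$. The map $e\mapsto V$ is injective, because $\eta'=ST\neq0$. Let $\mathcal V_\gamma$ be the image of a plane of vectors $e$ satisfying $\int_\gamma\sigma\varphi=0$. We have
\[
\nabla_T^{\partial W}V=-\varphi\,ST,\qquad\varphi'=\la V,ST\ra .
\]
In the parameter $t$ defined by $dt=\sigma\,ds$, the function $\varphi$ has period $\ell\leq2\pi$ and zero mean. Wirtinger's inequality gives
\begin{equation}\label{wirt}
\int_\gamma\sigma\varphi^2\leq\int_\gamma\frac{\la V,ST\ra^2}{\sigma}.
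\end{equation}

Let $S_0=S-|H|\,\mathrm{Id}$, which is positive definite. If $s_1,s_2$ are the eigenvalues of $S$, those of $SS_0^{-1}S$ are
\[
\frac{s_i^2}{s_i-|H|}\leq s_i+2|H|<\sigma .
\]
By the Cauchy--Schwarz inequality, every tangent vector $Y\neq0$ of $\partial W$ satisfies
\begin{equation}\label{cs}
\la Y,ST\ra^2\leq\la S_0Y,Y\ra\la S_0^{-1}ST,ST\ra<\sigma\la S_0Y,Y\ra .
\end{equation}
Since $2|H\la U,V^\perp\ra|\leq|H|(|U|^2+|V|^2)$, we have
\begin{align*}
\mathcal B(U,V)&\leq-2\varphi\la U,ST\ra-\la S_0U,U\ra-\la S_0V,V\ra\\
&\leq\Bigl(\frac{\la U,ST\ra^2}{\sigma}-\la S_0U,U\ra\Bigr)+\bigl(\sigma\varphi^2-\la S_0V,V\ra\bigr).
\end{align*}
Integrating and using \eqref{wirt} and \eqref{cs} proves the claim.

\smallskip
\emph{Case 2: $\ell>2\pi$.}
For $\lambda\in\mathbb R$, consider the equation
\begin{equation}\label{ode}
\mathcal DX=i\lambda SX
\end{equation}
for sections of $T\partial W\otimes\mathbb C$ along $\gamma$. In the frame $T,N$ this is a linear system whose matrix is skew-Hermitian with trace $i\lambda\sigma$. Its monodromy therefore has the form $e^{i\lambda\ell/2}G_\lambda$, with $G_\lambda\in SU(2)$ continuous in $\lambda$. We have
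\[
\det\bigl(e^{i\lambda\ell/2}G_\lambda-\mathrm{Id}\bigr)=e^{i\lambda\ell/2}\bigl(2\cos(\lambda\ell/2)-\tr G_\lambda\bigr).
\]
The last factor is real. It is nonnegative at $\lambda=0$ and nonpositive at $\lambda=2\pi/\ell<1$. So \eqref{ode} has a nonzero periodic solution $X$ for some $\lambda\in[0,1)$.

If $\lambda=0$, there is a real section $V_0\neq0$ with $\mathcal DV_0=0$. Take $\mathcal V_\gamma=\operatorname{span}\{V_0,V_0^\perp\}$. Then $\mathcal B(U,V)=-\la SU,U\ra-\la SV,V\ra$, and the claim follows.

If $\lambda>0$, write $zX=V+i\tilde V$ for $z\in\mathbb C$, and let $\mathcal V_\gamma$ consist of the real parts $V$. Then $\mathcal DV=-\lambda S\tilde V$ and $\mathcal D\tilde V=\lambda SV$. Integrating $\la V,\tilde V\ra'$ along $\gamma$ gives
\[
\int_\gamma\la SV,V\ra=\int_\gamma\la S\tilde V,\tilde V\ra .
\]
In particular $V\not\equiv0$ for $z\neq0$, so $\dim\mathcal V_\gamma=2$. Completing the square, we obtain
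\[
\int_\gamma\mathcal B(U,V)=-\int_\gamma\la S(U+\lambda\tilde V),U+\lambda\tilde V\ra-(1-\lambda^2)\int_\gamma\la SV,V\ra .
\]
This is negative unless $z=0$ and $U\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $\mathcal V=\bigoplus_\gamma\mathcal V_\gamma$, a space of dimension $2k$. Let $\mathcal X$ be the space of smooth solutions $(u,v,\xi)$ of \eqref{system} for which $V=vN-bT$ belongs to $\mathcal V$. We claim that $\dim\mathcal X\geq2k$.

Consider the pairs $(V,\xi)$ in which $V\in\mathcal V$ and $\xi$ is harmonic with $b=-\la V,T\ra$. By Lemma \ref{dim}, they form a space of dimension at least $2k-1+b_1(M)$. For each such pair let $v$ solve the Dirichlet problem
\[
\diver\nabla v=-\diver(\star\Ao\xi)\ \text{ in }M,\qquad v=\la V,N\ra\ \text{ on }\partial M .
\]
Then $\diver\star(\Ao\xi-\star\nabla v)=0$, so $\Ao\xi-\star\nabla v$ is dual to a closed $1$-form. This form depends linearly on the pair. Its $b_1(M)$ periods therefore vanish on a subspace of dimension at least $2k-1$. On that subspace $\Ao\xi-\star\nabla v=\nabla u$, and the additive constant in $u$ provides one more dimension. This proves the claim.

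Suppose that an element of $\mathcal X$ has $U\equiv V\equiv0$ on $\partial M$. Then $\xi$ vanishes on $\partial M$, so $\xi\equiv0$. Hence $u$ and $v$ are harmonic functions with zero boundary values, and they vanish too. Lemmas \ref{pair} and \ref{boundary} now show that $Q(u)+Q(v)<0$ for every nonzero element of $\mathcal X$. By Lemma \ref{count}, $2\ind(M)\geq2k$. The bound for $\indw(M)$ follows from \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{disk}]
If $M$ is stable, then $k=1$ by Theorem \ref{convex}, and $g\leq1$ by Theorem \ref{main}(i).

Suppose that $H=0$ and $\ind(M)=1$. Again $k=1$. The coordinate functions of $M$ are harmonic, so $\int_{\partial M}\eta=0$. Thus the closed curve $\eta:\partial M\to\mathbb S^2$ lies in no open hemisphere. By the classical lemma behind Fenchel's theorem, such a curve has length at least $2\pi$. Since $|\eta'|=|ST|<\sigma$, we get $\ell=\int_{\partial M}\sigma>2\pi$.

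Let $dt=\sigma\,ds$, and consider the harmonic fields with
\[
b\in\operatorname{span}\{1,\cos(2\pi t/\ell),\sin(2\pi t/\ell)\}.
\]
By Lemma \ref{dim} they form a space of dimension $2g+2$. For these fields Lemma \ref{coord} gives
\begin{align*}
\sum_iQ(w_i)&=\int_0^\ell(2ab_t-a^2-b^2)\,dt\\
&\leq-\int_0^\ell(a-b_t)^2\,dt-\Bigl(1-\frac{4\pi^2}{\ell^2}\Bigr)\int_0^\ell b^2\,dt ,
\end{align*}
which is negative for $\xi\neq0$. By Lemma \ref{count}, $3\geq2g+2$. Hence $g=0$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{proofgeneral}

The theorem follows from \eqref{mass} and an estimate for Schr\"odinger operators with potentials of arbitrary sign.

\begin{proposition}\label{spectral}
Let $M$ be a compact, connected, orientable Riemannian surface of genus $g$, with possibly empty boundary. Let $q\in C^\infty(M)$ and $\beta\in C^\infty(\partial M)$, and suppose that
\[
Q(u)=\int_M(|\nabla u|^2-qu^2)-\int_{\partial M}\beta u^2
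\]
has index at most $n$. Then, for every integer $p\geq2$ with $17p\geq25n$,
\[
\Bigl(17-\frac{25n}{p}\Bigr)\Bigl(\int_Mq+\int_{\partial M}\beta\Bigr)\leq4\pi\bigl(11p+13(g-1)\bigr).
\]
\end{proposition}

For closed surfaces, Caniato \cite{Caniato} proved that
\[
\int_Mq\leq4\pi(g+p-1)+\frac np\int_M\max\{q,0\},
\]
using the balanced projective maps of Bourguignon, Li and Yau \cite{BLY}. Step 4 below is his trace argument. We add two ingredients to it.

The first is an obstacle problem, which replaces $q$ and $\beta$ by a positive measure with no loss of mass. A different variational reduction to nonnegative potentials is due to Grigor'yan, Nadirashvili and Sire \cite{GNS}. The second is the perturbation of the projective map that Ros \cite{R22} introduced for the first eigenvalue of the Laplacian (see also \cite{KV}). It brings the coefficient of the genus below the value $4\pi$ that appears in \eqref{mass}.

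\begin{proof}
The right-hand side is positive, so we may assume that $-Q(1)=\int_Mq+\int_{\partial M}\beta>0$.

\smallskip
\emph{Step 1: reduction to a positive measure.}
Let $\psi$ minimize $Q$ on $\{\psi\in H^1(M):0\leq\psi\leq1\}$. A minimizer exists because the maps from $H^1(M)$ to $L^2(M)$ and $L^2(\partial M)$ are compact.

If $\varphi\geq0$ is smooth, then $(1-t\varphi)\psi$ is a competitor for small $t>0$. Hence $-Q(\psi,\varphi\psi)\geq0$. By the Riesz representation theorem there is a finite positive measure $\mu$ on $M$ with
\[
\int\varphi\,d\mu=-Q(\psi,\varphi\psi)\quad\text{for all }\varphi\in C^\infty(M).
\]
Its total mass is
\begin{equation}\label{totalmass}
m:=\mu(M)=-Q(\psi)\geq-Q(1)>0 .
\end{equation}
For smooth $u$ we have
\begin{equation}\label{ground}
Q(\psi u)=\int_M\psi^2|\nabla u|^2+Q(\psi,u^2\psi)\leq\int_M|\nabla u|^2-\int u^2\,d\mu .
\end{equation}
Since $Q(f)\geq-C\int_Mf^2$ on $H^1(M)$ for some $C>0$, it follows that $\int u^2d\mu\leq\int_M(|\nabla u|^2+Cu^2)$. Points of a surface have zero capacity, so $\mu$ has no atoms.

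\smallskip
\emph{Step 2: the test map.}
Attach disks to $\partial M$ and extend the metric, to obtain a closed Riemann surface $\hat M\supset M$ of genus $g$. Let $L$ be a holomorphic line bundle on $\hat M$ of degree $d=g+p-1$. By the Riemann--Roch theorem it has $p$ linearly independent holomorphic sections $s=(s_1,\dots,s_p)$.

Let $L_1\subset L_2\subset\hat M\times\mathbb C^p$ be the holomorphic subbundles of ranks $1$ and $2$ that are spanned, in local trivializations and away from a finite set, by $s$ and by $s,\partial_zs$. Then $s$ is a nonzero holomorphic section of $L\otimes L_1$. Likewise $s\wedge\partial s$ is a nonzero holomorphic section of $L^2\otimes\mathcal K\otimes\Lambda^2L_2$, where $\mathcal K$ is the canonical bundle. Hence
\[
-\deg L_1\leq d,\qquad-\deg L_2\leq2d+2g-2 .
\]

Let $\Pi_j$ be the orthogonal projection onto $L_j$. We view it as a map into the Hermitian $p\times p$ matrices, with inner product $\tr(BB')$. The Chern--Weil formula for a holomorphic subbundle of a trivial bundle gives $\int_{\hat M}|d\Pi_j|^2=-4\pi\deg L_j$.

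Derivatives of sections of $L_1$ lie in $L_2$, so $d\Pi_1=\Pi_2(d\Pi_1)\Pi_2$. On the other hand $\Pi_2(d\Pi_2)\Pi_2=0$. Thus $d\Pi_1$ and $d\Pi_2$ are orthogonal. The map
\[
F=\tfrac15(3\Pi_1+\Pi_2)
\]
has nonzero eigenvalues $4/5$ and $1/5$. Therefore $F\geq0$, $\tr F=1$ and $|F|^2=17/25$. Moreover,
\begin{equation}\label{energy}
\int_M|dF|^2\leq\frac{4\pi}{25}(11d+2g-2)=\frac{4\pi}{25}\bigl(11p+13(g-1)\bigr).
\end{equation}

\smallskip
\emph{Step 3: balancing.}
We show that, after replacing $s$ by $Gs$ for a suitable $G\in SL(p,\mathbb C)$,
\begin{equation}\label{balance}
\int F\,d\mu=\frac mp\,\mathrm{Id}.
\end{equation}
At each point let $z_1\in L_1$ and $z_2\in\Lambda^2L_2$ be unit vectors, and define
\[
\Psi(G)=\int\bigl(3\log|Gz_1|+\log|(\Lambda^2G)z_2|\bigr)\,d\mu .
\]

For an orthonormal pair $e_1,e_2\in\mathbb C^p$, consider the continuous function
\[
f_{e_1,e_2}=\min\bigl\{|\la z_1,e_1\ra|,\ |\la z_2,e_1\wedge e_2\ra|\bigr\}.
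\]
The sections $\la s,e_1\ra$ and $\la s,e_2\ra$ are linearly independent, so their Wronskian is not identically zero. Hence $f_{e_1,e_2}$ has finitely many zeros. The set of orthonormal pairs is compact and $\mu$ has no atoms. So for each $\varepsilon>0$ there is $\delta\in(0,1)$ such that $\mu\{f_{e_1,e_2}<\delta\}\leq\varepsilon$ for all pairs.

Let $t_1\geq\dots\geq t_p$ be the logarithms of the singular values of $G$. Their sum is zero, so $t_1\geq0$, $t_1+t_2\geq0$ and $t_p\geq-pt_1$. Let $e_1,e_2$ be orthonormal eigenvectors of $G^*G$ corresponding to $t_1,t_2$. The integrand of $\Psi$ is at least $3t_1+4\log\delta$ where $f_{e_1,e_2}\geq\delta$, and it is at least $-5pt_1$ everywhere. Thus
\[
\Psi(G)\geq\bigl(3(m-\varepsilon)-5p\varepsilon\bigr)t_1+4m\log\delta .
\]
Taking $\varepsilon$ small, we see that $\Psi(G)\to\infty$ as $G\to\infty$ in $SL(p,\mathbb C)$. So $\Psi$ attains its minimum at some $G$.

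Let $B$ be a traceless Hermitian matrix. Differentiating $\Psi(e^{tB}G)$ at $t=0$ gives $\int\tr(BF)\,d\mu=0$, where $F$ is now the map associated with $Gs$. Since $\tr F=1$, this proves \eqref{balance}.

\smallskip
\emph{Step 4: the trace argument.}
For a Hermitian matrix $B$ let $u_B=\tr(BF)$. Consider the matrices $B$ for which $\psi u_B$ is orthogonal to all eigenfunctions of $Q$ with negative eigenvalue. They form a subspace of codimension at most $n$. On this subspace \eqref{ground} gives
\[
\int_M|\nabla u_B|^2-\int u_B^2\,d\mu\geq0 .
\]
For an arbitrary $B$ with $|B|=1$, the Cauchy--Schwarz inequality gives $u_B^2\leq\tr(B^2F)$, because $F\geq0$ and $\tr F=1$. Then \eqref{balance} yields $\int u_B^2\,d\mu\leq m/p$.

Choose an orthonormal basis of the Hermitian matrices with all but at most $n$ elements in the above subspace. Summing over this basis, we obtain
\[
\int_M|dF|^2-\frac{17}{25}\,m\geq-\frac{nm}{p}.
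\]
The proposition follows from \eqref{energy} and \eqref{totalmass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $n=\indw(M)+1$, so that $n\geq1$ and $n\geq\ind(M)$. Put $y=k/2+\Theta/(4\pi)$. The hypotheses give $y\geq1/2$, and \eqref{mass} reads $-Q(1)=4\pi(g-1+y)$. Proposition \ref{spectral} with $p=12n$ yields
\[
\frac{179}{12}(g-1+y)\leq132n+13(g-1),
\]
that is,
\begin{equation}\label{final}
23(g-1)+179y\leq1584\,n .
\end{equation}
Equivalently,
\[
n\geq\frac{g-1}{69}+\frac y9+\frac{1}{528}\Bigl(\frac{g-1}{69}+y\Bigr).
\]
The last term is positive, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Let $n=\ind(M)$. Formula \eqref{mass} holds with $k=0$.

Suppose that $R\geq0$, so that $\Theta\geq0$. If $n=0$, then $Q(1)\geq0$ and $g\leq1$. If $n\geq1$, then \eqref{final} holds with $y=\Theta/(4\pi)\geq0$, and so $g-1\leq69n$.

Suppose that $\Ric>0$. Then $Q(1)<0$, so $n\geq1$. For an orthonormal frame $X_1,X_2$ of $TM$, the Gauss equation gives
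\[
|A|^2+\Ric(N,N)=\Ric(X_1,X_1)+\Ric(X_2,X_2)-2K .
\]
Hence $-Q(1)>8\pi(g-1)$. Proposition \ref{spectral} with $p=5n$ yields $24(g-1)<55n+13(g-1)$. Thus $g-1<5n$, which means that $g\leq5n$.
\end{proof}

\end{document}
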